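\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Contracting every Weierstrass stratum to a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk contracted an open part of the Weierstrass divisor in $\MM_{g,1}$ to a point. We show that his map is the restriction of a morphism between proper moduli stacks, in every genus and over $\Z$. This morphism is the first in a sequence of wall crossings, which contract the locus with any given non-ordinary Weierstrass semigroup to a point of a projective scheme. Over $\C$ we find the exact indeterminacy loci of these maps on $\ov{\MM}_{g,1}$ and resolve them by explicit blow-ups.
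\end{abstract}

\maketitle

\section*{Introduction}

Fix $g\ge2$, and let $\WW\subset\MM_{g,1}$ be the Weierstrass divisor. Polishchuk \cite{P2} compactified its complement by a stack $\ov{\UU}^{ns}_{g,1}(g)$ of integral pointed curves. In \cite[Thm.\ A]{P1} he proved that, over $\C$, the inclusion of $\MM_{g,1}\setminus\WW$ extends to a morphism
$$\phi:U\to\ov{\UU}^{ns}_{g,1}(g)$$
sending $\WW\cap U$ to a point. Here $U\subset\MM_{g,1}$ is the locus of Weierstrass weight at most $1$. For $g=2$ he extended $\phi$ to Smyth's proper stack $\ov{\MM}_{2,1}(\ZZ)$, and an analogue for $\MM_{2,2}$ was proved in \cite{JP}. In this paper we make the contraction proper for every $g$, construct a contraction for each deeper Weierstrass stratum, and remove the restriction on the characteristic. We also determine the largest possible domain of $\phi$.

The \emph{weight} of a numerical semigroup $S$ with gaps $l_1<\dots<l_g$ is $w(S)=\sum(l_i-i)$. Since $l_i\le 2i-1$, we have
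$$0\le w(S)\le N:=\binom g2 .$$
Let $C$ be an integral curve of genus $g$ with a smooth point $p$. The pole orders at $p$ of the functions regular on $C\setminus p$ form the Weierstrass semigroup $S(C,p)$. We denote its weight by $w(C,p)$.

We call $C$ \emph{unicuspidal} if its normalization is $\P^1$ and exactly one point of $\P^1$ lies over the singular locus. In this case the singularity has a value semigroup $S^+(C)$ of genus $g$, and we set $w^+(C)=w(S^+(C))$. For all other curves we set $w^+(C)=\infty$. The \emph{monomial curve} $C^S$ is $\Spec k[S]$ completed by a smooth marked point at infinity. Both of its semigroups are equal to $S$.

For $0\le m\le N$, let $\ov{\UU}_m$ be the stack of integral pointed curves of genus $g$ such that
$$w(C,p)\le m<w^+(C).$$
The smooth curves in $\ov{\UU}_m$ are exactly those of weight at most $m$. Over $\C$ we have $\ov{\UU}_0=\ov{\UU}^{ns}_{g,1}(g)$. At the other end, $\ov{\UU}_N$ contains all of $\MM_{g,1}$.

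\bigskip

\noindent{\bf Theorem A.} {\it The following statements hold over $\Z$.

\noindent{\rm(i)} Each $\ov{\UU}_m$ is a proper algebraic stack with finite diagonal. Its coarse moduli space $\ov U_m$ is projective.

\noindent{\rm(ii)} For $1\le m\le N$ there are a projective scheme $Y_m$, disjoint sections $y_S\in Y_m(\Z)$ indexed by the semigroups $S$ of genus $g$ and weight $m$, and morphisms
$$\ov U_m\longrightarrow Y_m\longleftarrow\ov U_{m-1},$$
which are isomorphisms over the complement of the $y_S$. The preimage of $y_S$ in $\ov U_m$ consists of all non-monomial curves with $S(C,p)=S$. Its preimage in $\ov U_{m-1}$ consists of all non-monomial unicuspidal curves with $S^+(C)=S$.

\noindent{\rm(iii)} There is a morphism of proper stacks $\phi:\ov{\UU}_1\to\ov{\UU}_0$ which sends the locus $h^1(gp)\ne0$ to the pointed curve $C_0$ with affine ring
$$k\cdot1+k\cdot(x^g+x^{g+1})+x^{g+2}k[x].$$
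It identifies the complement of this locus with $\ov{\UU}_0\setminus[C_0]$, by $(C,p)\mapsto(C,p)$.}

\medskip

Restricting (iii) to smooth complex curves recovers \cite[Thm.\ A]{P1}.

For the second result we work over $\C$ and view $\ov{\MM}_{g,1}$ as the universal curve over $\ov{\MM}_g$. Locally, let $F$ be an equation of the closure $\ov{\WW}$, and let $D$ be the vertical vector field dual to a generator of the relative dualizing sheaf. The closed subsets
$$B_m=\{F=DF=\dots=D^mF=0\}\subset\ov{\MM}_{g,1}$$
do not depend on these choices. On $\MM_{g,1}$ the set $B_m$ is the locus of weight greater than $m$.

\bigskip

\noindent{\bf Theorem B.} {\it Work over $\C$, and let $1\le m\le N$.

\noindent{\rm(i)} The inclusion $\MM_{g,1}\setminus B_m\subset\ov{\UU}_m$ extends to a morphism $\ov{\MM}_{g,1}\setminus B_m\to\ov{\UU}_m$. The rational maps from $\ov{\MM}_{g,1}$ to $\ov U_m$ and to $Y_m$ have indeterminacy locus exactly $B_m$.

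\noindent{\rm(ii)} The indeterminacy locus of $\phi:\ov{\MM}_{g,1}\dashrightarrow\ov U^{ns}_{g,1}(g)$ is exactly $B_1$, which is the locus where $\ov{\WW}\to\ov{\MM}_g$ is not \'etale. Away from $B_1$ the map $\phi$ is a morphism to the stack $\ov{\UU}^{ns}_{g,1}(g)$, and the preimage of $[C_0]$ is $\ov{\WW}\setminus B_1$.

\noindent{\rm(iii)} For sufficiently divisible $d$, the normalized graph of $\ov{\MM}_{g,1}\dashrightarrow Y_m$ is locally the normalized blow-up of the ideal generated by the products
$$D^{i_1}F\cdots D^{i_d}F,\qquad 0\le i_j\le N,\quad i_1+\dots+i_d\le md.$$
For $m=1$ this is also the normalized graph of $\phi$.}

\medskip

In particular, Polishchuk's open set $U$ cannot be enlarged inside $\MM_{g,1}$. Thus $\phi$ is regular on all of $\MM_{g,1}$ only for $g=2$.

In Proposition \ref{small} we show that, on the component of smoothable curves, the wall crossings with $2\le m\le3g-3$ are isomorphisms in codimension one. For $g\le21$ this holds for all $m\ge2$. In that range $\phi$ is a birational contraction of Smyth's space $\ov M_{g,1}(\ZZ)$ whose only exceptional divisor is the Weierstrass divisor.

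The proof of Theorem A realizes all the $\ov U_m$ and $Y_m$ as GIT quotients of one projective $\G_m$-scheme. Several ideas come from earlier work. Master spaces and variation of GIT are used as in Thaddeus \cite{Th}, and our divisor at infinity is modelled on Simpson's \cite[Sec.\ 11]{Si}. The fiber of $\ov U_m$ over $y_S$ is Pinkham's compactification of the Weierstrass stratum \cite{Pi}. Contracting unmarked components of a stable limit is Smyth's construction \cite{Sm}. The exchange of Weierstrass points for cusps is analogous to the second Hassett--Keel flip \cite{AFSW}. In part (iii) we use Polishchuk's idea of rescaling by an equation of $\WW$, from \cite[Prop.\ 1.2.2]{P1}.

\medskip

\noindent{\it Conventions.} We work over $\Z$ in Sec.\ \ref{sec1} and over $\C$ in Sec.\ \ref{sec2}. Curves are projective, genus means arithmetic genus, and conditions on curves are imposed on geometric fibers. Base rings of families are Noetherian, and $k$ denotes an algebraically closed field. Line bundles are written additively.

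\section{The stacks $\ov{\UU}_m$ and their contractions}\label{sec1}

\subsection{Integral pointed curves}\label{background}

Let $\UU$ be the stack of flat proper families of integral curves of genus $g$ with a section $p$ in the smooth locus. The bundle $\OO((2g+1)p)$ is very ample and has no $H^1$. Hence $\UU$ is an algebraic stack of finite type over $\Z$ with affine diagonal. The gaps of $S(C,p)$ are upper semicontinuous on $\UU$.

Let $\psi$ be the cotangent line at $p$, let $\lambda$ be the dual of $\det H^1(C,\OO)$, and set
$$\Theta=\binom{g+1}2\psi-\lambda.$$
The determinant of $H^0(\OO(gp)/\OO)\to H^1(\OO)$ is a section $\theta$ of $\Theta$. It vanishes exactly where $w(C,p)>0$.

For a family over a ring $B$, a formal parameter $t$ along $p$ embeds $A=\OO(C\setminus p)$ in $B((t))$, and
\begin{equation}\label{H1}
A\cap B[[t]]=B,\qquad H^1(C,\OO)=B((t))/(A+B[[t]]).
\end{equation}
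If $B$ is reduced and all fibers have Weierstrass semigroup $S$, then cohomology and base change gives a $B$-basis of $A$ of the form
\begin{equation}\label{basis}
f_s\in t^{-s}+t^{-s+1}B[[t]],\qquad s\in S.
\end{equation}

We will use the standard converse, which is part of the Krichever correspondence (cf.\ \cite{P2}). For any $B$, a subalgebra $A\subset B((t))$ with a basis \eqref{basis} comes from the family
$$C=\Proj\bigoplus_{j\ge0}\bigl(A\cap t^{-j}B[[t]]\bigr)$$
in $\UU(B)$. Indeed, this scheme is flat and projective, with integral fibers of genus $g$. The complement of $\Spec A$ is the section $\Proj B[S]=\Spec B$. It is locally cut out by $f_s/f_{s+1}$ for large $s$, so it lies in the smooth locus and $t$ is a formal parameter along it.

If $C$ is unicuspidal, we choose a coordinate $x$ on the normalization with the cusp at $0$ and $p$ at $\infty$. Then $\OO(C\setminus p)$ is a subalgebra of codimension $g$ in $k[x]$ containing $x^{2g}k[x]$. Conversely, a flat family of such subalgebras defines a family of unicuspidal curves.

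\subsection{Models over a discrete valuation ring}

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, residue field $k$ and fraction field $K$. Let $(C,p)\in\UU(K)$. After a finite extension of $K$, we may assume that the normalization $\wt C$ is smooth and that its points $q_1,\dots,q_r$ over the singular locus are rational.

A \emph{model} is an extension $\CC$ of $(C,p)$ to an object of $\UU(R)$. Its cotangent line at $p$ is a lattice $\Lambda(\CC)\subset T_p^*C$. A \emph{nodal model} is an extension $\YY$ of $(\wt C,p,q_1,\dots,q_r)$ to a family of nodal curves with disjoint sections in the smooth locus. We begin with two observations.

\smallskip

(M1) \emph{A model $\CC$ is determined by the valuation $v$ of $K(C)$ given by its special fiber.} Indeed, $\CC_k$ is integral, so $H^0(\CC,\OO(jp))$ consists of the $f\in H^0(C,\OO(jp))$ with $v(f)\ge0$. The bundle $\OO(p)$ is ample, so these spaces determine $\CC$.

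\smallskip

(M2) \emph{Let $f:\YY\to\CC$ extend the normalization map, and let $y$ be a smooth point of $\CC_k$. Then $f^{-1}(y)$ meets none of the $q_i$. Either $f$ is an isomorphism over $y$, or $f^{-1}(y)$ is a tree of smooth rational curves meeting the rest of $\YY_k$ in one point.} The first claim holds because the smooth locus is open. Since $\CC$ is regular at $y$, the fiber is connected and $R^1f_*\OO_{\YY}$ vanishes near $y$. The only other component that the fiber meets is the one mapping birationally onto $\CC_k$, and this component has one point over $y$.

\begin{lem}\label{contract}
Let $\YY$ be a nodal model, let $\Gamma\subset\YY_k$ be the component containing $p$, and let $Z\subset\YY$ be the union of the other components and the sections $q_i$. There are a model $\CC(\YY)$ and a morphism $f:\YY\to\CC(\YY)$, extending the normalization map, which induces an isomorphism $\YY\setminus Z\simeq\CC(\YY)\setminus f(Z)$. Moreover:

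\noindent{\rm(a)} if $\Gamma\simeq\P^1$ meets $Z$ in one point, then $\CC(\YY)_k$ is unicuspidal;

\noindent{\rm(b)} if $\YY$ is stable, then $\CC(\YY)_k$ is not unicuspidal.
\end{lem}

\begin{proof}
By \cite[Sec.\ 6.7, Thm.\ 1]{BLR}, the morphism
$$\YY\to\YY'=\Proj\bigoplus_jH^0(\YY,\OO(jp))$$
contracts the components not meeting $p$ and is an isomorphism elsewhere. The surface $\YY'$ is normal. Its special fiber is irreducible and generically reduced, hence integral.

Write $\YY'\setminus p=\Spec A'$ and set $A=A'\cap\OO(C\setminus p)$. Let $I\subset A$ be the intersection of $A'$ with the conductor of $\OO(C\setminus p)$. The scheme $\Spec A'/I$ is supported on the images of the sections $q_i$, so it is finite over $R$. Thus $A'/A$ is a finite torsion-free $R$-module, and $A$ is finitely generated by the Artin--Tate lemma.

The map $\Spec A'\to\Spec A$ is finite and is an isomorphism outside $V(I)$. Gluing $\Spec A$ to $\YY'\setminus V(I)$ therefore gives a proper flat curve $\CC(\YY)$. Its special fiber is integral because $A/\pi A\subset A'/\pi A'$.

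Part (a) follows from the construction. For (b), a stable curve has no unmarked rational tail. By (M2), $f$ is then an isomorphism over all smooth points of $\CC(\YY)_k$. If this curve were unicuspidal, the normalization of $\Gamma$ would be $\P^1$ with at most two special points, contradicting stability.
\end{proof}

\begin{lem}\label{compare}
Let $\CC_1$ and $\CC_2$ be distinct models. After possibly exchanging them, $\Lambda(\CC_1)\subsetneq\Lambda(\CC_2)$ and the special fiber of $\CC_2$ is unicuspidal.
\end{lem}

\begin{proof}
Since $\UU$ has affine diagonal, we may extend $K$. By properness of the stack of stable maps \cite{AO}, the map $\wt C\to C\times C$, with marked points $p,q_i$, extends to a stable map
$$(f_1,f_2):\YY\to\CC_1\times_R\CC_2.$$
Let $\Gamma_i$ be the unique component of $\YY_k$ not contracted by $f_i$. Let $T_i$ be the preimage under $f_i$ of the marked point of $(\CC_i)_k$. If both $T_i$ are points, then both $\Gamma_i$ contain $p$. They are then equal, and $\CC_1=\CC_2$ by (M1).

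So we may assume that $T_1$ is a tree with $c\ge1$ components. By (M2), these components carry $2(c-1)+2=2c$ special points in total. Each component other than $\Gamma_2$ carries at least three. Hence $\Gamma_2\subset T_1$ and $c\le2$.

Suppose that $c=2$. Then the only special point of $\Gamma_2$ is a node. The rest of $\YY_k$ is connected, contains $p$ and is contracted by $f_2$, so it is $T_2$. By (M2), $\YY_k$ has genus $0$ and there are no points $q_i$. This gives $C\simeq\P^1$, a contradiction.

Therefore $T_1=\Gamma_2\simeq\P^1$, and its special points are $p$ and one node. By (M1) we have $\CC_2=\CC(\YY)$, so its special fiber is unicuspidal. Finally, $f_1$ contracts the component through $p$, which gives $\Lambda(\CC_1)\subset\pi\Lambda(\CC_2)$.
\end{proof}

The pointed curve $(\wt C,p,q_1,\dots,q_r)$ is stable exactly when $C$ is not unicuspidal. In that case we extend $K$ so that it has a stable model $\YY$. Let $\YY^{(e)}$ be obtained from $\YY$ by blowing up the marked point $p$ of the special fiber $e$ times in succession. Set $\CC^{(e)}=\CC(\YY^{(e)})$. If $t$ is a formal parameter along $p$ on $\YY$, then $t/\pi^e$ is one on $\CC^{(e)}$.

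\begin{prop}\label{models}
{\rm(a)} If $C$ is not unicuspidal, its models are exactly the $\CC^{(e)}$ with $e\ge0$. We have $\Lambda(\CC^{(e)})=\pi^{-e}\Lambda(\CC^{(0)})$, and $\CC^{(e)}_k$ is unicuspidal if and only if $e>0$.

\noindent{\rm(b)} If $C$ is unicuspidal, every lattice in $T_p^*C$ comes from exactly one model, and the special fiber of this model is unicuspidal.
\end{prop}

\begin{proof}
By Lemma \ref{compare}, a model is determined by its lattice. In case (a), Lemma \ref{contract} gives the claims about the special fibers. Lemma \ref{compare} then shows that the lattice of any model contains $\Lambda(\CC^{(0)})$.

In case (b), choose a coordinate $t$ on $\wt C$ with $t(p)=0$ and $t(q_1)=\infty$, such that $dt$ generates the given lattice. Now apply Lemma \ref{contract}(a) to the resulting nodal model $\P^1_R$.
\end{proof}

\subsection{The master space}

The unicuspidal locus in $\UU$ is constructible, since it is the image of the scheme of subalgebras of corank $g$ in $\Z[x]/(x^{2g})$. By Proposition \ref{models}(b) it is stable under specialization, so it is closed. We can therefore define an open substack of the total space of $\psi$ by
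$$\XX=\{(C,p,\xi):\ \xi\in T_p^*C,\ \text{and }\xi\ne0\text{ if $C$ is unicuspidal}\}.$$
Let $\G_m$ act on $\XX$ by $z\cdot(C,p,\xi)=(C,p,z^{-1}\xi)$.

\begin{lem}\label{proper}
The stack $\XX$ is proper over $\Z$ and has finite diagonal.
\end{lem}

\begin{proof}
We check the valuative criterion. Let $(C,p,\xi)\in\XX(K)$. If $C$ is unicuspidal, then $\xi\ne0$, and the only extension to $\XX(R)$ is the model with lattice $R\xi$. Otherwise, $\CC^{(0)}$ gives an extension if and only if its lattice contains $\xi$. For $e>0$, the model $\CC^{(e)}$ gives one if and only if its lattice is generated by $\xi$. Exactly one $e\ge0$ qualifies. So $\XX$ is proper, and its diagonal is proper and affine.
\end{proof}

By the Keel--Mori theorem \cite{KM}, $\XX$ has a coarse moduli space $X$, which is a proper algebraic space with a $\G_m$-action. A multiple of every line bundle on $\XX$ descends to $X$, as one sees by taking norms along local finite flat covers.

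\begin{lem}\label{limits}
Let $y=(C,p,\xi)\in\XX(k)$ with $\xi\ne0$. The limit of $z\cdot y$ as $z\to0$ is the monomial curve $C^{S(C,p)}$. The limit as $z\to\infty$ is $C^{S^+(C)}$ if $C$ is unicuspidal, and is $(C,p,0)$ otherwise.
\end{lem}

\begin{proof}
Choose a formal parameter $t$ with $dt=\xi$. The substitution $t=zu$ embeds the Rees algebra
\begin{equation}\label{rees}
\bigoplus_{j\ge0}H^0(C,\OO(jp))z^j
\end{equation}
in $k[z]((u))$, with basis $z^sf_s(zu)$. By Sec.\ \ref{background}, we get a family over $\A^1$ with cotangent vector $du$. Its fibers are $z\cdot y$ for $z\ne0$, and the monomial curve for $z=0$.

If $C$ is unicuspidal, take $t=1/x$. In the coordinate $x'=zx$, an element $x^s+\sum_{l>s}c_lx^l$ is proportional to $x'^s+\sum_{l>s}c_lz^{s-l}x'^l$, which tends to $x'^s$ as $z\to\infty$. The remaining case is immediate.
\end{proof}

For the next two lemmas we work over $k$. Let $\UU_S\subset\UU_k$ be the reduced locally closed substack on which $S(C,p)=S$.

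\begin{lem}\label{strata}
There are sections $\alpha_j\in H^0(\UU_S,d_j\psi)$, with $d_j>0$, such that $(\xi:\alpha_1:\dots:\alpha_n)$ defines an injective map from the $k$-points of $\XX$ over $\UU_S$ to $\P(1,d_1,\dots,d_n)$.
\end{lem}

\begin{proof}
Let $Z$ be the coarse space of the stack of triples $(C,p,\xi)$ with $(C,p)\in\UU_S$ and $\xi\ne0$. It is separated by Lemma \ref{proper}. The construction \eqref{rees} works in families over $\UU_S$ and depends only on $(C,p,\xi)$. So the $\G_m$-action extends to a morphism $\A^1\times Z\to Z$, which sends $0\times Z$ to the monomial curve.

Let $Z^+$ be the space of equivariant maps $\A^1\to Z$. Evaluation at $1$ is a monomorphism $Z^+\to Z$, and we have just constructed a section of it. Thus $Z=Z^+$. For any algebraic space of finite type over a field with a $\G_m$-action, evaluation at $0$ is an affine morphism from $Z^+$ to the fixed locus \cite[Thm.\ 1.4.2]{Dr}. Our fixed locus has one point, so $Z$ is affine.

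The ring $\OO(Z)$ is nonnegatively graded, with only constants in degree $0$. A function of degree $d$ is the same as a section of $d\psi$ on $\UU_S$. Take the $\alpha_j$ to be homogeneous generators of positive degree. Their only common zero is the monomial curve, and there $\xi\ne0$ by the definition of $\XX$.
\end{proof}

\begin{lem}\label{nef}
The line bundle $\psi$ is nef on $\XX_k$.
\end{lem}

\begin{proof}
Consider a map from a smooth projective curve $T$ to $\XX_k$. If the section $\xi$ is not identically zero, then $\deg\psi\ge0$. Otherwise no fiber is unicuspidal. After a finite base change, the pointed normalization of the generic fiber extends to a stable family $\YY\to T$. By Proposition \ref{models}(a), at every point of $T$ our family is the model $\CC^{(0)}$. Hence $\psi=p^*\omega_{\YY/T}$. This has nonnegative degree, because the cotangent line bundles on moduli of stable pointed curves are nef in every characteristic (see \cite[Sec.\ 4]{Ko}, \cite[Sec.\ 4]{Ke}).
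\end{proof}

\begin{prop}\label{ample}
Set $b=N+1$. Then $L=\Theta+b\psi$ is ample on $X$. In particular, $X$ is projective over $\Z$.
\end{prop}

\begin{proof}
Ampleness can be checked on geometric fibers, so we work over $k$. Let $V$ be a normal projective variety with a morphism to $\XX_k$ such that $V\to X_k$ is generically finite onto its image. We claim that $L$ is big on $V$.

Let $S$ be the Weierstrass semigroup at the generic point of $V$, with gaps $l_i$. Let $V^0\subset V$ be the open set where the semigroup is $S$. For a local choice of formal parameter $t$, use \eqref{H1} to define
$$\theta_S=[t^{-l_1}]\wedge\dots\wedge[t^{-l_g}]\otimes(dt)^{l_1+\dots+l_g}.$$
On $V^0$, the classes $[t^{-l}]$ with $l\le j$ a gap form a basis of the span of $[t^{-1}],\dots,[t^{-j}]$. So $\theta_S$ is independent of $t$ on $V^0$, and hence on $V$. It is a global section of $\Theta+w(S)\psi$ without zeros on $V^0$. At a point outside $V^0$, the $i$-th gap exceeds $l_i$ for some $i$, and the first $i$ classes are dependent. Thus the zero set of $\theta_S$ is exactly $V\setminus V^0$.

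By Lemma \ref{strata}, for some $a>0$ there are sections of $a\psi$ on $V^0$ defining a generically finite map. They extend to $V$ after multiplication by a power of $\theta_S$. Therefore
$$M=a\psi+c(\Theta+w(S)\psi)$$
is big for some $c>0$. For small rational $\epsilon>0$, the expression
$$L=\epsilon M+(1-\epsilon c)(\Theta+w(S)\psi)+(b-w(S)-\epsilon a)\psi$$
is the sum of a big, an effective and a nef class. This proves the claim.

Every integral closed subspace of $X_k$ is the image of such a $V$, by Chow's lemma and the existence of a finite cover of $\XX_k$ by a scheme \cite[Thm.\ 2.7]{EHKV}. The claim for curves shows that $L$ is nef. The claim in general then gives $L^{\dim V}\cdot V>0$. We conclude by the Nakai--Moishezon criterion for proper algebraic spaces \cite[Thm.\ 3.11]{Ko}.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}

\emph{The GIT quotients.} Sections of $dL$ on $\XX$ are graded by their degree of homogeneity in $\xi$. For rational $s\in[0,b)$, let $\mathcal R(s)$ be the graded ring formed by the sections of $dL$ of degree $d(b-s)$, for sufficiently divisible $d$. This is the ring of invariants for a fractional linearization of $L$. So $\Proj\mathcal R(s)$ is a projective GIT quotient of $X$. Dividing by $\xi^{d(b-s)}$, we may regard the elements of $\mathcal R(s)_d$ as sections of $d(\Theta+s\psi)$ on $\UU$.

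For a fixed point $y\in X(k)$, define $\mu(y)$ by requiring that homogeneous sections of $dL$ not vanishing at $y$ have degree $d(b-\mu(y))$. If $\xi=0$, then $\mu(y)=b$. At the monomial curve $C^S$, the space $H^1(\OO)$ has the basis $x^{l_1},\dots,x^{l_g}$. Rescaling $x$ therefore acts trivially on $\Theta+w(S)\psi$, and it acts nontrivially on $\psi$. Hence $\mu(C^S)=w(S)$.

By the Hilbert--Mumford criterion, a point $y$ is semistable for $s$ if and only if
$$\mu\bigl(\lim_{z\to0}z\cdot y\bigr)\le s\le\mu\bigl(\lim_{z\to\infty}z\cdot y\bigr).$$
It is stable if and only if both inequalities are strict. The two bounds are distinct unless $y$ is fixed. By Lemma \ref{limits}, the semistable locus is
\begin{equation}\label{ss}
X^{ss}(s)=\{\xi\ne0,\ \ w(C,p)\le s\le w^+(C)\}.
\end{equation}
The same lemma shows that the fixed points with $\xi\ne0$ are the monomial curves. So $w(C,p)<w^+(C)$ for all other pointed curves.

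\smallskip

\emph{Proof of (i).} Let $m<s<m+1$. All semistable points are stable, and by \eqref{ss} their preimage in $\XX$ is the $\G_m$-torsor of nonzero cotangent vectors over $\ov{\UU}_m$. Thus $\ov{\UU}_m$ is open in $\UU$. Both morphisms
$$\ov{\UU}_m\to[X^{ss}(s)/\G_m]\to\Proj\mathcal R(s)$$
are proper. The first is a relative coarse moduli map and the second is a coarse moduli map. This proves (i), and shows that $\Theta+s\psi$ is ample on $\ov U_m=\Proj\mathcal R(s)$.

\smallskip

\emph{Proof of (ii).} Set $Y_m=\Proj\mathcal R(m)$. The inclusions $X^{ss}(m\pm\frac12)\subset X^{ss}(m)$ induce the two morphisms. The fixed points of $X^{ss}(m)$ are the curves $C^S$ with $w(S)=m$. They are distinct closed orbits in every geometric fiber, so their images $y_S$ are disjoint sections.

A semistable point maps to $y_S$ if and only if its orbit closure contains $C^S$. By Lemma \ref{limits}, this means that $S(C,p)=S$ or $S^+(C)=S$. Intersecting with $X^{ss}(m\pm\frac12)$ gives the stated preimages. The preimage of the complement of the $y_S$ is the stable locus $w<m<w^+$. It lies in both $X^{ss}(m\pm\frac12)$, so both morphisms are isomorphisms there.

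\smallskip

\emph{Proof of (iii).} The only semigroup of weight $1$ is $S_1=\{0,g,g+2,g+3,\dots\}$. A unicuspidal curve with $S^+(C)=S_1$ has affine ring
$$k+k(x^g+cx^{g+1})+x^{g+2}k[x].$$
It is monomial for $c=0$ and is isomorphic to $C_0$ otherwise. Hence $\ov{\UU}_0\setminus[C_0]$ and $\ov{\UU}_1\setminus\{\theta=0\}$ are the same open substack of $\UU$. We must extend this identification across $\theta=0$.

Take a family in $\ov{\UU}_1(B)$ and a point of $\Spec B$ with semigroup $S_1$. After localizing, there is a formal parameter $t$ such that the classes $[t^{-l}]$, for the gaps $l$ of $S_1$, form a basis of $H^1(\OO)$. Call such a parameter \emph{adapted}. By \eqref{H1}, the algebra $A=\OO(C\setminus p)$ has a unique basis consisting of $f_0=1$ and
\begin{equation}\label{chart}
f_s=t^{-s}+\sum_{l\in\Z\setminus S_1}a_{s,l}t^{-l},\qquad s\in S_1\setminus\{0\}.
\end{equation}
Give $a_{s,l}$ the degree $s-l$. All these degrees are positive, except that $a:=a_{g,g+1}$ has degree $-1$. The element $a$ equals $\theta$ up to a unit. Define
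$$\hat f_s=u^{-s}+\sum_l a^{s-l}a_{s,l}u^{-l},$$
where $a^{-1}a_{g,g+1}$ means $1$. Let $\hat A\subset B((u))$ be the span of $1$ and the $\hat f_s$.

We claim that $\hat A$ is a subalgebra. The condition that $f_if_j$ lies in the span of the basis \eqref{chart} consists of one polynomial equation for each $l\notin S_1$. For $i,j>0$, this equation is homogeneous of degree $i+j-l\ge g-1>0$. Our substitution multiplies it by $a^{i+j-l}$, as an identity in the polynomial ring $\Z[a_{s,l}]$. So the equations for $A$ imply those for $\hat A$.

The elements $\hat f_s$ are monic, with pole orders $g+1,g+2,\dots$. By Sec.\ \ref{background}, $\hat A$ defines a family of curves of weight $0$. Where $a$ is invertible we have $\hat f_s(u)=a^sf_s(au)$, so this family is the original one. Where $a=0$, the basis is $1$, $u^{-g-1}+u^{-g}$, $u^{-g-2},\dots$, so the curve is $C_0$.

It remains to glue these families. Let $t'=c_1t+c_2t^2+\cdots$ be another adapted parameter. Comparing the two expressions for $\theta$ gives $a'=\epsilon a$, where $\epsilon$ is a unit given by a universal formula. The substitution
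$$u'=\epsilon^{-1}(c_1u+c_2au^2+c_3a^2u^3+\cdots)$$
identifies $\hat A'$ with $\hat A$, and these substitutions satisfy the cocycle condition. To check this, note that both assertions make sense for any submodule with a basis \eqref{chart}, whether or not it is a ring. We may therefore check them over a localization of a polynomial ring over $\Z$. There $B((u))/\hat A$ has no $a$-torsion, so we may invert $a$. Then $u=t/a$ and $u'=t'/a'$, and both assertions are clear.

The local families thus glue to each other and to the original family on $\theta\ne0$. The construction commutes with base change, so it defines $\phi$. \qed

\section{Stable curves over $\C$}\label{sec2}

\subsection{The Wronskian along an arc}\label{wronskian}

In characteristic zero, the Wronskian of a basis of $H^0(C,\omega_C)$ on an integral curve is nonzero. It vanishes to order $w(C,p)$ at a smooth point $p$. By Serre duality, its value at $p$ is $\theta$ up to a nonzero constant. We also use the classical facts that $\WW$ is irreducible and that its general point has weight $1$ (see \cite[Sec.\ 1.3]{P1}).

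Let $T\to\ov{\MM}_{g,1}$ be a small affine \'etale chart. Choose an equation $F$ of $\ov{\WW}$ and a generator $\eta$ of the relative dualizing sheaf over $\ov{\MM}_g$. Let $D$ be dual to $\eta$, and set $F_i=D^iF/i!$.

Consider the stable pointed curve over $T$. Forgetting $p$ and stabilizing preserves the dualizing sheaf. So $\eta$ pulls back, in the formal neighborhood of $p$, to $dt$ for a unique formal parameter $t$. The pullback of a function $h$ on $T$ has the Taylor expansion $\sum D^ih\cdot t^i/i!$.

Let $h_1\eta,\dots,h_g\eta$ be a basis of the Hodge bundle. Then $\det(D^{i-1}h_j)=FH$, where $H$ vanishes only on the boundary. The vertical field $D$ is tangent to every boundary divisor, so $DH\in(H)$. Hence the Wronskian of our basis with respect to $t$ is
\begin{equation}\label{wr}
H\cdot\epsilon(t)\cdot\sum_{i\ge0}F_it^i,\qquad\text{with }\epsilon(t)\in1+t\OO(T)[[t]].
\end{equation}

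By an \emph{arc} we mean a map $\Spec\C[[\pi]]\to T$ whose generic point lies in $\MM_{g,1}\setminus\WW$. Every closed point of $T$ is the center of an arc. Let $v$ be the order of vanishing along the arc. The generic fiber has the models $\CC^{(e)}$ of Proposition \ref{models}. We allow rational $e\ge0$ by making ramified base changes. Set
$$\nu(e)=\min_{i\ge0}\bigl(v(F_i)+ie\bigr).$$

\begin{lem}\label{newton}
{\rm(a)} The weight of the special fiber of $\CC^{(0)}$ is the least $i$ with $v(F_i)=\nu(0)$. In particular, for every $e\ge0$ the minimum defining $\nu(e)$ is attained at some $i\le N$.

\noindent{\rm(b)} Let $\sigma=f\cdot(\theta/F)^d(dt)^{ds}$ be a vector in the generic fiber of $d(\Theta+s\psi)$. Its valuation with respect to the model $\CC^{(e)}$ is
$$v(f)-d\,(\nu(e)-se).$$
\end{lem}

\begin{proof}
Use the parameter $u=t/\pi^e$ on $\CC^{(e)}$, and take a basis of the relative differentials of this model. Its Wronskian has integral coefficients and nonzero reduction. It is also a scalar multiple of \eqref{wr} with $t=\pi^eu$. Up to a unit, it is therefore
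$$\pi^{-\nu(e)}\sum_iF_i\pi^{ie}u^i.$$
For $e=0$ this gives (a). The constant term shows that $\theta/F$ has valuation $-\nu(e)$. Since $dt=\pi^edu$ has valuation $e$, we get (b).
\end{proof}

\subsection{Proof of Theorem B}

We first construct the morphisms. Consider the rational map $T\dashrightarrow X$ given by $(C,p,dt)$. Embed $X$ by sections of $dL$, and write their pullbacks as $f_j\cdot(\theta/F)^d(dt)^{db}$. Along an arc, the extension to $\XX$ is $(\CC^{(0)},p,dt)$. Lemma \ref{newton}(b) gives
$$\min_jv(f_j)=d\,\nu(0)\ge0.$$
Since $T$ is smooth, the $f_j$ are regular. They have no common zero outside $B_N$, so we obtain a morphism $T\setminus B_N\to X$.

The value of this morphism at a point is the limit along any arc centered there. So it has $\xi\ne0$ and its curve is not unicuspidal. By Lemma \ref{newton}(a), its weight is the least $i$ such that $F_i$ does not vanish at the point.

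In characteristic zero, an automorphism of finite order of $(C,p)$ fixing a nonzero cotangent vector is trivial. Hence $\XX\to X$ is an isomorphism over $\xi\ne0$. Our local maps therefore define an equivariant morphism between the $\G_m$-torsors of nonzero cotangent vectors. It descends to $\ov{\MM}_{g,1}\setminus B_N\to\UU$, and restricts to
$$\rho_m:\ov{\MM}_{g,1}\setminus B_m\to\ov{\UU}_m.$$

Next we compute the base locus of the map to $Y_m$. For sufficiently divisible $d$, a basis of $\mathcal R(m)_d$ embeds $Y_m$ and has no common zero on the semistable locus. Regard its elements as sections of $d(\Theta+m\psi)$ on $\UU$, and write them as $f'_j\cdot(\theta/F)^d(dt)^{dm}$. Along an arc, they have nonnegative valuation on every model $\CC^{(e)}$. By properness of $\ov{\UU}_m$ and Proposition \ref{models}, one of these models is semistable. On that model, some section has valuation zero. Lemma \ref{newton}(b) now gives
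\begin{equation}\label{baseideal}
\min_jv(f'_j)=d\max_{e\ge0}\bigl(\nu(e)-me\bigr).
\end{equation}

The right-hand side is nonnegative, so the $f'_j$ are regular on $T$. If some $F_i$ with $i\le m$ is a unit along the arc, then $\nu(e)\le me$ for all $e$, and the right-hand side is zero. Otherwise $\nu(e)>me$ for small $e>0$. Thus the common zero set of the $f'_j$ is exactly $B_m$.

Since $B_m\subset B_1\subsetneq\ov{\WW}$, this set has codimension at least $2$. On a smooth variety, a linear system without fixed components is undefined at each of its base points. So the map to $Y_m$ is not regular at any point of $B_m$. The same then holds for the map to $\ov U_m$. This proves (i).

For (ii), the composition $\phi\circ\rho_1$ is a morphism on the complement of $B_1$. The preimage of $[C_0]$ is the locus of weight $1$, which is $\ov{\WW}\setminus B_1$. The map to $\ov U_0$ is not regular at any point of $B_1$, because its composition with $\ov U_0\to Y_1$ is not.

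To identify $B_1$, consider first a point of $\ov{\WW}$ which is smooth on its fiber. There $\ov{\WW}\to\ov{\MM}_g$ is \'etale if and only if $DF\ne0$. At a node the field $D$ vanishes. The equation $F=0$ cuts out a subscheme of the fiber with nonzero tangent space at the node, so the map is not \'etale there. This completes (ii).

Finally, let $J$ be the ideal in (iii). For $d$ divisible by $N!$, linear programming duality and Lemma \ref{newton}(a) give
\begin{align*}
v(J)&=d\min\Bigl\{\sum_{i=0}^Nc_iv(F_i):\ c_i\ge0,\ \sum c_i=1,\ \sum ic_i\le m\Bigr\}\\
&=d\max_{e\ge0}\bigl(\nu(e)-me\bigr).
\end{align*}
By \eqref{baseideal}, $J$ and the base ideal $(f'_j)$ have the same order along every arc. Apply this to general arcs transverse to the divisors on a common log resolution. It follows that the two ideals have the same integral closure, and hence the same normalized blow-up. The assertion about $\phi$ follows because $\ov U_0\to Y_1$ is finite, by Theorem A. \qed

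\subsection{The component of smoothable curves}

Let $V_m$ be the normalization of the closure of the locus of smooth curves in $\ov U_m$. It is a projective variety of dimension $3g-2$. Let $\ov W\subset V_m$, for $m\ge1$, be the closure of the Weierstrass divisor.

Smyth's $\ZZ$-stable limits, for the assignment of all unmarked components, are obtained by contracting these components in the stable limit \cite{Sm}. They are our models $\CC^{(0)}$. Thus $V_N$ is the normalization of $\ov M_{g,1}(\ZZ)$.

\begin{prop}\label{small}
Let $1\le m\le N$, and assume that $m\le3g-3$ or $g\le21$. Then $V_m\dashrightarrow V_1$ is an isomorphism in codimension one. Hence $V_m\dashrightarrow V_0$ is a birational contraction whose only exceptional divisor is $\ov W$, and $h^0(V_m,n\ov W)=1$ for all $n\ge0$.
\end{prop}

\begin{proof}
Forgetting $p$ is a smooth morphism with irreducible fibers from $\UU$ to the stack of integral curves. So every component of the locus of smoothable singular curves is a union of fibers. Its general point has weight $0$, since the Wronskian is nonzero. It follows that $\ov W$ is the only divisor of $V_m$ on which $w\ge1$. The locus $w\ge2$, which is removed in passing to $V_1$, therefore has codimension at least $2$.

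In the other direction, we remove from $V_1$ non-monomial unicuspidal curves with $2\le w^+\le m$. Suppose that $S^+(C)=S$. For each minimal generator $s$ of $S$, the affine ring of $C$ contains a unique element
$$x^s+\sum_{l>s,\ l\notin S}c_{s,l}x^l.$$
Together with $x^{2g}\C[x]$, these elements generate the ring. The number of coefficients $c_{s,l}$ is Pflueger's effective weight $\operatorname{ewt}(S)$, and it is at most $w(S)$. Dividing by the rescalings of $x$, we see that these curves form a locus of dimension at most $\operatorname{ewt}(S)-1$.

It thus suffices to have $\operatorname{ewt}(S)\le3g-3$. This is clear if $m\le3g-3$. Pflueger verified by exhaustive computation that $\operatorname{ewt}(S)\le\lfloor(g+1)^2/8\rfloor$ for all semigroups of genus $g\le50$ \cite[Sec.\ 1.1]{Pf}. For $2\le g\le21$ this bound is at most $3g-3$.

The remaining assertions follow from Theorem A(iii), which gives a birational morphism $V_1\to V_0$ with exceptional divisor $\ov W$.
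\end{proof}

\begin{rem}
We do not know whether Proposition \ref{small} holds when $g\ge22$ and $m>3g-3$. The proof shows that the only possible obstruction is a divisor of unicuspidal curves in the component of smoothable curves. Theorems A and B do not depend on this question. Proposition \ref{small} concerns the varieties $V_m$, and we make no claim here about the effective cone of $\ov M_{g,1}$.
\end{rem}

\end{document}
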